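\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ct}[2]{\langle #1,#2\rangle}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
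\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Invisible elements of orders 4 and 5]
{Invisible elements of orders 4 and 5\\ in Tate-Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every element of order $2$ or $3$ in the Tate-Shafarevich group of an
elliptic curve over a number field is visible in an abelian surface.
We prove that this fails for $n=4$ and $n=5$, the two remaining orders
for which the modular curve $X(n)$ has genus zero. There are
infinitely many counterexamples of order $4$ over $\Q$, and there are
counterexamples of order $5$ over infinitely many cyclic quintic
fields. The obstruction is a reciprocity law, which forces a value of
the Cassels-Tate pairing to be constant in a family of $n$-congruent
elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

Cremona and Mazur \cite{CM} asked when an element of the
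Tate-Shafarevich group $\Sha(E/K)$ of an elliptic curve can be
represented by a curve on an abelian surface containing $E$. Such an
element is called visible in the surface. Mazur \cite{Mazur} proved
that elements of order $3$ always have this property, and Klenke
\cite{Klenke} treated order $2$. In \cite{Hess} Fisher used the Hessian
to write down, for $n=2,3,4,5$, the elliptic curves $n$-congruent to $E$
and pencils of genus one curves with these Jacobians. Visibility in
these degrees thus becomes a problem about rational points on an
explicit surface. The surface is geometrically rational for $n\le 3$.
It is a K3 surface for $n=4$, and has Kodaira dimension one for $n=5$.

Fisher \cite{Invis} later found elements of orders $6$ and $7$ that are
not visible in any abelian surface. For those orders $X(n)$ has positive
genus, so there may be very few congruent curves to consider. For
$n=4,5$ there are always infinitely many. No local argument can exclude
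them all, since one fibre of the surface is the everywhere locally
soluble curve that we are trying to visualise. Bruin and Fisher
\cite{BF} gave elements of order $4$ that are not visible in a
\emph{principally polarised} abelian surface. The recent accounts
\cite{BCC}, \cite{Vis2} record no result for arbitrary abelian surfaces
when $n=4$ or $5$. An earlier preprint \cite{Sadek} asserts that every
element of order $4$ is visible in an abelian surface.

We show that the answer is negative for both $n=4$ and $n=5$. In
particular the assertion in \cite{Sadek} is false. The statements are
in Section~\ref{sec:back}. In each case the Galois action on $E[n]$
itself supplies a Selmer class $\eta$. For a suitable
$\xi\in\Sha(E/K)$ we prove that the Cassels-Tate pairing of $\xi$ with
$\eta$ is non-zero on \emph{every} $n$-congruent curve for which $\xi$
remains locally soluble. So $\xi$ never comes from a rational point.

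Sections~\ref{sec:compare} to~\ref{sec:twists} concern order $4$. In
Section~\ref{sec:compare} we compare the pairings on two congruent
curves. The formula adapts one used for quadratic twists by Smith
\cite{Smith} and Morgan \cite{Morgan}. In Sections~\ref{sec:cubic}
and~\ref{sec:pencil} we combine it with the Hesse polynomials to obtain
the reciprocity law. In Section~\ref{sec:twists} we find twists on which
the pairing is non-zero, using methods of Mazur and Rubin \cite{MR} and
of \cite{Morgan}, \cite{Smith}.

In Section~\ref{sec:quintic} we construct the elements of order $5$.
As in the work of Clark and Sharif \cite{CS}, they are classes over
$\Q$ that become locally soluble in an extension. In
Section~\ref{sec:surface} we prove that they are invisible, by finding a
Brauer-Manin obstruction on twists of the elliptic modular surface of
level $5$. We do not decide whether there is a counterexample of order
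$5$ over $\Q$ itself.

\section{Background and overview}
\label{sec:back}

Let $K$ be a number field with absolute Galois group $G_K$. We write
$S^{(n)}(E/K)\subset H^1(K,E[n])$ for the $n$-Selmer group of an
elliptic curve $E/K$. The \emph{Kummer image} at a place $v$ is the
image of $E(K_v)$ in $H^1(K_v,E[n])$.

\begin{Definition}
An element of $H^1(K,E)$ is \emph{visible in an abelian surface} if it
maps to zero in $H^1(K,A)$ for some abelian surface $A/K$ and some
inclusion $E\subset A$ defined over $K$.
\end{Definition}

Our main results are as follows.

\begin{Theorem}
\label{thm4}
The elliptic curve
\[ y^2=x^3-287x^2+36864x-1175552 \]
has infinitely many quadratic twists $E/\Q$ such that $E(\Q)$ is finite,
$\Sha(E/\Q)[2^\infty]\cong(\Z/4\Z)^2$, and some element of order $4$ in
$\Sha(E/\Q)$ is not visible in any abelian surface.
\end{Theorem}

\begin{Theorem}
\label{thm5}
Let $E$ be the quadratic twist by $5$ of the elliptic curve
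\[ y^2+xy=x^3-45x+81. \]
There are infinitely many cyclic quintic fields $K$ such that $E(K)$ is
finite, $\Sha(E/K)[5^\infty]\cong(\Z/5\Z)^2$, and some element of order
$5$ in $\Sha(E/K)$ is not visible in any abelian surface over $K$.
\end{Theorem}

We first reduce from abelian surfaces to congruent elliptic curves.

\begin{Lemma}
\label{reduce}
Let $n$ be a power of a prime $p$. Suppose that $E(K)$ is finite and
that no composition factor of the $G_K$-module $E[p]$ is trivial. Let
$\xi\in H^1(K,E[n])$ be a class that does not come from a proper
submodule of $E[n]$. If the image of $\xi$ in $H^1(K,E)$ is visible in
an abelian surface, then there are an elliptic curve $F/K$ and an
isomorphism of Galois modules $E[n]\cong F[n]$ under which $\xi$ maps
to zero in $H^1(K,F)$.
\end{Lemma}

\begin{proof}
Let $F\subset A$ be a complement to $E$ up to isogeny. The sequence
$0\to E\cap F\to E\times F\to A\to 0$ gives a class $x\in H^1(K,\Phi)$,
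where $\Phi=(E\cap F)[p^\infty]$, that has the same image as $\xi$ in
$H^1(K,E)$ and maps to zero in $H^1(K,F)$. As $E(K)$ is finite, $x$ and
$\xi$ agree in $H^1(K,E[p^\infty])$. No quotient of $E[p^\infty]$ has a
non-zero Galois invariant element, so they already agree in
$H^1(K,\Phi+E[n])$. They therefore come from a single class in
$H^1(K,\Phi\cap E[n])$. The hypothesis on $\xi$ now gives
$E[n]\subset\Phi$. Hence $E[n]=F[n]$ and $\xi$ maps to $x$.
\end{proof}

We write $\ct{~}{~}_E$ for the Cassels-Tate pairing on $\Sha(E/K)$, and
for the pairings it induces on Selmer groups. It is alternating and
Galois invariant, and its kernel is the maximal divisible subgroup. An
isogeny multiplies it by its degree. Restriction and corestriction are
adjoint for it. See \cite{Cassels}, \cite[Chapter I]{Milne} and
\cite{MS}.

We also use Manin's description \cite[Theorem 6.2.3]{Sk}. Let
$\xi,\eta\in\Sha(E/K)$, let $C$ be the torsor representing $\xi$, and
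let $\A\in\Br C$ have the same image as $\eta$ in
$H^1(K,\Pic\overline C)$. Then for any points $P_v\in C(K_v)$,
\begin{equation}
\label{manin}
\sum_v\inv_v\A(P_v)=\pm\ct{\xi}{\eta}_E.
\end{equation}

Finally we recall some local facts. Each Kummer image is its own
orthogonal complement for the cup product. If $v\nmid p$ is a finite
place then $H^1(K_v,E[p])$ has dimension $2\dim E(K_v)[p]$. If moreover
$E$ has good reduction at $v$, then the Kummer image is the unramified
subgroup. In that case, for $p=2$, the Kummer image of a ramified
quadratic twist meets the unramified subgroup trivially
\cite[Section 2]{MR}.

\section{Comparing Cassels-Tate pairings}
\label{sec:compare}

Put $W=E[2]$ and let $e:W\times W\to\F_2$ be the Weil pairing. We
identify $\F_2$ with $\mu_2$ and with $\frac12\Z/\Z$. Let $m=2$ or $4$,
and choose cocycles representing $\xi\in S^{(m)}(E/K)$ and
$\eta\in S^{(2)}(E/K)$. Let $\tilde\xi$ be a cochain with values in
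$E[2m]$ such that $2\tilde\xi=\xi$. Since
$H^3(K,\overline K^\times)=0$ we may write
$d\tilde\xi\cup\eta=d\varepsilon$. For each place $v$ choose a cocycle
$\xi_{v,E}:\sigma\mapsto\sigma Q-Q$, with $Q\in E(\overline K_v)$, such
that $2\xi_{v,E}=\xi$ on $G_{K_v}$. The definition of the pairing in
\cite[I.6.9]{Milne} then reads
\begin{equation}
\label{ctdef}
\ct{\xi}{\eta}_E=\sum_v\inv_v\big((\tilde\xi-\xi_{v,E})\cup\eta
-\varepsilon\big).
\end{equation}

Now let $F$ be a second elliptic curve with an isomorphism of Galois
modules $E[m]\cong F[m]$. We extend it to an isomorphism of groups
$E[2m]\cong F[2m]$ and treat this as an identification. The two Galois
actions are related by
\begin{equation}
\label{cdef}
\sigma_F(x)=\sigma_E(x)+c(\sigma)\big(\sigma(mx)\big),
\end{equation}
where $c$ is a cocycle with values in $\End(W)$. Both actions have
cyclotomic determinant, so $c(\sigma)$ has trace zero. We put
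$\bar\xi=(m/2)\xi$, a cocycle with values in $W$.

\begin{Lemma}
\label{compare}
Suppose that also $\xi\in S^{(m)}(F/K)$ and $\eta\in S^{(2)}(F/K)$. Let
$\theta$ be a $2$-cochain with values in $\F_2$ such that
$d\theta=(c\cup\bar\xi)\cup\eta$. Then the cochains
$b_v=\xi_{v,E}-\xi_{v,F}$ take values in $W$ and satisfy
$db_v=c\cup\bar\xi$, and
\[ \ct{\xi}{\eta}_F-\ct{\xi}{\eta}_E=\sum_v\inv_v(b_v\cup\eta+\theta). \]
\end{Lemma}

\begin{proof}
For any cochain $z$ with $2z=\xi$, equation~\eqref{cdef} shows that the
coboundaries of $z$ for the two actions differ by $c\cup\bar\xi$.
Taking $z=\xi_{v,F}$ gives the formula for $db_v$. Taking $z=\tilde\xi$
shows that we may use $\varepsilon+\theta$ in~\eqref{ctdef} for $F$. We
then subtract.
\end{proof}

Let $P$ be the ring of functions $W\setminus\{0\}\to\F_2$, written
$a=(a_T)$, and put $\Tr(a)=\sum_Ta_T$. We embed $W$ in $P$ by
$x\mapsto(e(T,x))_T$. We also identify $P$ with the endomorphisms of
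$W$ of trace zero, letting $a$ act by $x\mapsto\sum_Ta_Te(T,x)T$. These
maps are Galois equivariant and
\begin{equation}
\label{trace}
e(a(x),y)=\Tr(axy)\qquad\text{for } a\in P \text{ and } x,y\in W.
\end{equation}

\section{A cubic field}
\label{sec:cubic}

The curve in Theorem~\ref{thm4} is isomorphic to $E_1:y^2=h(x)$, where
\[ h(x)=x^3-tx^2+9x-t,\qquad t=287/64. \]
We write $E_D$ for its quadratic twist by $D$. The discriminant of $h$
is $-4g^2$, where $g=t^2-27=-2^{-12}\cdot13^2\cdot167$. So $E_1$ has
good reduction outside $S_0=\{\infty,2,13,167\}$. As $h$ is irreducible
mod $5$, a root $w$ generates a cubic field $L$ with Galois closure
$N=L(i)$. In particular $G_\Q$ acts on $W$ through $S_3$.

Taking the component at $T=(w,0)$ identifies $H^1(\Q,P)$ with
$L^\times/(L^\times)^2$, and $H^1(\Q,W)$ with the subgroup of classes of
square norm. We put
\[ \alpha=3-4w,\qquad\eta=w^2+1. \]

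\begin{Lemma}
\label{classes}
The elements $\alpha$ and $\eta$ are $S_0$-units. They span a subspace
$U\subset H^1(\Q,W)$ of dimension $2$, and $U$ maps to zero in
$H^1(\Q_v,W)$ for all $v\in S_0$.
\end{Lemma}

\begin{proof}
They are integral over $\Z[1/2]$, with norms $459-100t=(13/4)^2$ and
$h(i)h(-i)=8^2$. The pair $(\alpha,\eta)$ reduces to $(2,2)$ at the prime
$(3,w-1)$ and to $(3,1)$ at the prime $(7,w)$. So none of $\alpha$,
$\eta$, $\alpha\eta$ is a square.

We have $h(x+t/3)=x^3-gx/3-2tg/27$. The Newton polygon shows that this
is irreducible over $\Q_{13}$ and $\Q_{167}$, so $H^1(\Q_v,W)=0$ for
these places. The same holds for $v=\infty$ as the discriminant is
negative.

Over $\Q_2$ one root of $h$ has valuation $-6$, and the other two are
units in $\Q_2(i)$. For a unit root, the identity $\eta=8w/(t-w)$ shows
that $w\equiv i\pmod{2^8}$, for one choice of $i$. Units congruent to
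$1$ mod $8$ are squares in $\Q_2(i)$. So modulo squares
\[ \alpha\equiv3-4i=(2-i)^2,\qquad
   \eta\equiv 8i/t=(2+2i)^2(8i)^2/(-287). \]
Both are squares, as $-287\equiv1\pmod 8$. The components in $\Q_2$ are
then squares by the norm condition.
\end{proof}

Let $M=L(\sqrt\eta)$ and $\beta=w-2+\sqrt\eta$. Then
$N_{M/L}(\beta)=\alpha$, and $\beta$ is an $S_0$-unit. For each non-zero
$T\in W$ we write $M_T$ for the conjugate of $M$ containing $\Q(T)$. It
contains two conjugates of $\beta$.

\begin{Lemma}
\label{gamma}
Represent $\alpha$ and $\eta$ by cocycles with values in $W\subset P$.
There is a cochain $\gamma$ with values in $P$, unramified outside
$S_0$, such that $d\gamma=\alpha\cup\eta$ for the product on $P$, and
each component $\gamma_T$ restricts on $G_{M_T}$ to the quadratic
character of a conjugate of $\beta$.
\end{Lemma}

\begin{proof}
The extension $M(\sqrt\alpha,\sqrt\beta)/L$ is dihedral of degree $8$
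and unramified outside $S_0$. We identify its group with the upper
unitriangular $3\times3$ matrices over $\F_2$, so that the entries next
to the diagonal are the quadratic characters $\chi_\alpha$ and
$\chi_\eta$. The corner entry is a cochain on $G_L$ with coboundary
$\chi_\alpha\cup\chi_\eta$. On $G_M$ it is the character of $\beta$ or
of its conjugate over $L$. We apply Shapiro's lemma, in degrees $2$ and
$1$, to the Galois group of the maximal extension unramified outside
$S_0$. This gives a solution $\gamma$ whose component at $T=(w,0)$
restricts to the corner entry on $G_L$.

Let $\sigma\in G_M$ and $\tau\in G_\Q$, and put
$\sigma'=\tau\sigma\tau^{-1}$. Expanding
$\gamma(\tau\sigma)=\gamma(\sigma'\tau)$ gives
$\gamma_{\tau T}(\sigma')=\gamma_T(\sigma)+\eta_{\tau T}(\tau)\chi_\alpha(\sigma)$.
Since $\alpha=N_{M/L}(\beta)$, this proves the claim for the other
components.
\end{proof}

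\section{The Hesse pencil of degree $4$}
\label{sec:pencil}

Let $E$ be a quadratic twist of $E_1$, and let $F/\Q$ be an elliptic
curve with $E[4]\cong F[4]$. The only Galois endomorphisms of $W$ are
$0$ and $1$, so this isomorphism is unique up to sign. We compute the
class in $H^1(\Q,P)=L^\times/(L^\times)^2$ of the cocycle $c$
in~\eqref{cdef}.

\begin{Lemma}
\label{norm}
We have $c=N_{M/L}(y)$ for some $y\in M^\times$ with the following
property. Above each prime $q\notin S_0$ there is at most one prime of
$M$ where $y$ has odd valuation, and such a prime has degree one.
\end{Lemma}

\begin{proof}
Suppose first that the isomorphism respects the Weil pairing. By
\cite[Theorem 13.2]{Hess} the curve $F$ belongs to the family
$E_{\lambda,\mu}$ defined by the Hesse polynomials, and
$E_{1,0}=E$. The same theorem, applied over $\Q(\lambda/\mu)$, shows
that the $4$-torsion of the family is constant. By
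\cite[(8.1) and Theorem 12.2]{Hess} there are six singular fibres, of
type $I_4$. After an affine change of the parameter $s=\lambda/\mu$,
they lie above the $x$-coordinates of the points of order $4$ on $E_1$.
These are the conjugates of
\[ u=w+\sqrt{h'(w)},\qquad\text{where}\qquad h'(w)=(w^2-3)^2/\eta. \]
Thus $\Q(u)=M$. By good reduction, the conjugates of $u$ are integral
and distinct modulo every prime outside $S_0$.

Comparing the $8$-torsion of the family with $E[8]$ gives a class in
$H^1(\Q(s),P)=L(s)^\times/(L(s)^\times)^2$. It is unramified at the
smooth fibres, where it specialises to the class we want, and it is
trivial at $s=\infty$. By the Tate parametrisation, at a fibre of type
$I_4$ it is ramified in exactly one component of $P$, namely that of the
$2$-torsion point on the identity component. At $s=u$ this point is
defined over $M$. It must be $(w,0)$, since $M$ has a real place and so
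$M\ne N$. The class is therefore $N_{M/L}(s-u)$. If $F$ is the fibre at
$s=s_1/s_2$, with $s_1$ and $s_2$ coprime integers, we take
$y=s_1-s_2u$.

Otherwise the isomorphism inverts the Weil pairing. Let $E'$ be the twist
of $E$ by its discriminant, that is, by $-1$. By
\cite[Section 13]{Hess} there is an isomorphism $E[4]\cong E'[4]$
inverting the Weil pairing. So the first case applies to $E'$ and $F$.
The classes $c$ add under composition. It is therefore enough to show
that the class $c_0$ for $E$ and $E'$ is the norm of an element with even
valuation at all odd primes.

Identify $E'$ with $E$ over $\Q(i)$. The isomorphism $E[8]\cong E'[8]$
used to define $c_0$ is then a matrix congruent to $1$ mod $2$. If
$\sigma$ acts on $E[4]$ as $\pm1$, then $\sigma$ fixes $i$ and commutes
with this matrix, so $c_0(\sigma)=0$. Hence $c_0$ splits over the field
generated by the conjugates of $u$. Since $\eta$ has square norm this
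field has Galois group $S_4$. Its group over $L$ is dihedral of order
$8$, and so $c_0\in\{\pm1,\pm\eta\}$. Finally
\[ N_{M/L}(\sqrt\eta)=-\eta,\qquad N_{M/L}(1+\sqrt\eta)=-w^2. \]
Both $\sqrt\eta$ and $1+\sqrt\eta$ have even valuation at all odd
primes. Indeed away from $2$ the first is a unit, and the second is
coprime to its conjugate.
\end{proof}

We call a square-free integer $D$ \emph{admissible} if $U$ maps to zero
in $H^1(\Q_q,W)$ for all primes $q\mid D$. Then
$U\subset S^{(2)}(E_D/\Q)$ by Lemma~\ref{classes}. The following is our
reciprocity law in degree $4$.

\begin{Theorem}
\label{recip}
Let $E=E_D$ with $D$ admissible, and let $F/\Q$ be an elliptic curve
with $E[4]\cong F[4]$. Suppose that
$\xi\in S^{(4)}(E/\Q)\cap S^{(4)}(F/\Q)$ and $2\xi=\alpha$. Then
$\eta\in S^{(2)}(F/\Q)$ and $\ct{\xi}{\eta}_F=\ct{\xi}{\eta}_E$.
\end{Theorem}

\begin{proof}
Let $S$ consist of $S_0$ and the primes dividing $D$. Since $F[4]$ is
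unramified outside $S$, the curve $F$ is semistable outside $S$. Suppose
that it has multiplicative reduction at $q\notin S$. Write $F^0$ for the
subgroup of $F(\Q_q^{\rm nr})$ reducing to the identity component, and
$T$ for its point of order $2$. The cyclic group $F^0[4]\subset E[4]$
is stable under $G_{\Q_q}$. Its generators therefore give a conjugate of
$u$ lying in $\Q_q$, so that $M_T\subset\Q_q$. Thus
\begin{equation}
\label{etaT}
\eta_T=0\quad\text{on } G_{\Q_q}.
\end{equation}
So at $q$ the unramified cocycle $\eta$ takes values in
$\langle T\rangle\subset F^0$, and it lies in the Kummer image by Lang's
theorem. At all other places $\eta$ clearly lies in the Kummer image.
Hence $\eta\in S^{(2)}(F/\Q)$.

Take $\gamma$ as in Lemma~\ref{gamma}, with $\alpha$ represented by
$\bar\xi=2\xi$. By~\eqref{trace} we may use $\theta=\Tr(c\cup\gamma)$
in Lemma~\ref{compare}. With $y$ as in Lemma~\ref{norm}, we claim that
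for every place $v$
\begin{equation}
\label{local}
\inv_v\big(b_v\cup\eta+\Tr(c\cup\gamma)\big)
=\sum_{\mathfrak Q\mid v}(y,\beta)_{\mathfrak Q},
\end{equation}
where on the right are the Hilbert symbols of $M$, written additively.
The theorem then follows by Hilbert reciprocity.

Case $v\in S$. On $G_{\Q_v}$ we have $\eta=dx$ for some $x\in W$. Then
$b_v\cup\eta$ differs from $(c\cup\bar\xi)\cup x$ by a coboundary. The
left side of~\eqref{local} is therefore $\inv_v\Tr(c\cup\gamma')$, where
$\gamma'=\gamma+\bar\xi\cup x$ is a cocycle with values in $P$. Let
$\mathfrak q$ be a place of $L$ above $v$. Both $\alpha$ and $\eta$ are
squares in $L_{\mathfrak q}$. So $\mathfrak q$ splits in $M$, the two
images of $\beta$ in $L_{\mathfrak q}$ agree modulo squares, and by
Lemma~\ref{gamma} they represent the component of $\gamma'$ at
$\mathfrak q$. By Shapiro's lemma the left side is
$\sum_{\mathfrak q\mid v}(N_{M/L}(y),\beta)_{\mathfrak q}$, as required.

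Case $v=q\notin S$ and $F$ has good reduction. All the cochains on the
left are unramified, so the left side is zero. Since $c$ is unramified,
$y$ has even valuation at all primes above $q$. As $\beta$ is a unit
there, the right side is also zero.

Case $v=q\notin S$ and $F$ has reduction of type $I_{4k}$. Let $T$ be as
above. By the Tate parametrisation, inertia moves any point $Q$ with
$8Q\in F(\Q_q)$ by elements of $\mu_8$. As $\xi$ vanishes on inertia,
$\xi_{v,F}$ maps inertia to $\langle T\rangle$. Similarly only the
$T$-component of $c$ can ramify, and it does so precisely when $k$ is
odd. Since $\xi_{v,E}$ is unramified we may write
\[ b_v=b'+\nu'T,\qquad c=c'+k\nu1_T. \]
Here $b'$ and $c'$ are unramified cochains, $\nu$ and $\nu'$ are
characters with values in $\F_2$, the character $\nu$ is ramified, and
$1_T\in P$ is the indicator function of $T$. By~\eqref{etaT} the term
involving $\nu'$ drops out, and $\gamma_T$ is an unramified character
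of $G_{\Q_q}$. The left side of~\eqref{local} is thus
$k\gamma_T(\mathrm{Frob}_q)$.

If $k$ is even then $c$ is unramified, and both sides vanish as before.
If $k$ is odd then $y$ has odd valuation at exactly one prime
$\mathfrak Q$ above $q$. It lies over the prime $\mathfrak q$ of $L$
corresponding to $T$. Each side of~\eqref{local} is now the quadratic
residue symbol of one of the two images of $\beta$ in
$L_{\mathfrak q}=\Q_q$. It remains to check that $\alpha$ is a square
in $L_{\mathfrak q}$. Locally $\xi$ is the Kummer class of a point
$R\in F(\Q_q)$. As $\xi$ is unramified, $R\in4F(\Q_q^{\rm nr})$, and so
$kR\in F^0$. The group $F^0$ is $2$-divisible, so the class
$\alpha=k\alpha$ is represented by a cocycle with values in
$\langle T\rangle$. Hence $\alpha_T=0$.
\end{proof}

\section{Quadratic twists}
\label{sec:twists}

We must now find admissible twists on which the pairing in
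Theorem~\ref{recip} is defined and non-zero. In this section $k$ is
either $\Q$ or a real quadratic field, so that $\Gal(kN/k)=S_3$. Classes
in $H^1(k,W)$ restrict to homomorphisms $G_{kN}\to W$.

\begin{Lemma}
\label{onto}
If $x_1,\dots,x_r\in H^1(k,W)$ are linearly independent then the map
$(x_1,\dots,x_r):G_{kN}\to W^r$ is surjective. It remains so on the
subgroup fixing all roots of unity.
\end{Lemma}

\begin{proof}
The restrictions are independent as $H^1(S_3,W)=0$. The image is a
submodule, and $W$ is absolutely irreducible, so the image is $W^r$. For
the second statement we note that $W^r$ has no non-zero quotient with
trivial action of $S_3$.
\end{proof}

Let $\mathcal D$ be the set of admissible $D$ with $S^{(2)}(E_D/\Q)=U$.

\begin{Lemma}
\label{nonempty}
The set $\mathcal D$ is non-empty.
\end{Lemma}

\begin{proof}
Let $D$ be admissible and let $x\in S^{(2)}(E_D/\Q)\setminus U$. By
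Lemma~\ref{onto} there is an element $\sigma\in G_\Q$, acting as complex
conjugation on $N$ and on all roots of unity, with
$\alpha(\sigma)=\eta(\sigma)=0$ and $x(\sigma)\notin(\sigma-1)W$.
Chebotarev's theorem gives a prime
$\ell\equiv-1\pmod{8\cdot13\cdot167\cdot D}$ at which $U$ is trivial and
$x$ spans the unramified subgroup. Then $-\ell D$ is admissible, and
$E_D$ and $E_{-\ell D}$ have the same Kummer images away from $\ell$.

By reciprocity, any $z\in S^{(2)}(E_{-\ell D}/\Q)$ is orthogonal to $x$
at $\ell$. So it is unramified at $\ell$, and hence trivial there.
Therefore $S^{(2)}(E_{-\ell D}/\Q)$ is a proper subgroup of
$S^{(2)}(E_D/\Q)$. We start with $D=1$ and repeat.
\end{proof}

The next lemma is a variant of \cite[Section 3]{Morgan}. The pairing is
taken over $k$, but the twist is defined over $\Q$.

\begin{Lemma}
\label{vary}
Let $E=E_D$, let $\Sigma$ be a finite set of places of $\Q$ containing
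$S_0$ and the primes dividing $D$, and let $g_1,g_2\in G_{kN}$. There
are infinitely many products $d=\ell\ell'$ of two distinct primes outside
$\Sigma$ such that
\begin{enumerate}
\item $d$ is a square at all places in $\Sigma$, and the Frobenius
elements at $\ell$ and $\ell'$ act on $W$ with order $3$;
\item $E_D$ and $E_{Dd}$ have the same $2$-Selmer groups over $\Q$ and
over $k$;
\item for all $x,y\in S^{(2)}(E/k)$,
\[ \ct{x}{y}_{E_{Dd}}-\ct{x}{y}_{E_D}=\sum_{\tau\in\Gal(k/\Q)}
\Big(e\big({}^\tau x(g_1),{}^\tau y(g_2)\big)
+e\big({}^\tau x(g_2),{}^\tau y(g_1)\big)\Big). \]
\end{enumerate}
\end{Lemma}

\begin{proof}
Condition (i) implies (ii), since $H^1(\,\cdot\,,W)$ vanishes at the
places dividing $d$ and the other Kummer images are unchanged.

Fix cocycles for the elements of $S^{(2)}(E/k)$. Each class
$x\cup y\in\Br(k)[2]$ is locally trivial, so we may write
$x\cup y=d\gamma_{x,y}$, where $\gamma_{x,y}$ has values in $\F_2$.
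Enlarge $\Sigma$ so that $k$ and all these cochains are unramified
outside it. Let $\phi\in G_k$ act on $W$ with order $3$, and let $g_0$ be
the commutator of $g_1$ and $g_2$. We choose $\ell$ and $\ell'$ with
Frobenius elements $\phi$ and $g_0\phi$ in a sufficiently large finite
Galois extension of $\Q$. These agree on roots of unity, so (i) holds.

We apply Lemma~\ref{compare} with $m=2$. Here $c$ is the quadratic
character $\chi_d$ times the identity, and we take
$\theta=\chi_d\cup\gamma$ with $\gamma=\gamma_{x,y}$. At places above
$\Sigma$ we have $\chi_d=0$ and may take $b_v=0$. At the other places not
dividing $d$ all the cochains are unramified. If $v\mid d$ we pass to the
unramified cubic extension of $k_v$, which does not change the local
invariant. There $x$ and $y$ vanish as cocycles, and $\gamma$ is an
unramified character. So the local term is $\gamma(\mathrm{Frob}_v^3)$.

The action on $W$, together with $x$, $y$ and $\gamma$, defines a
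homomorphism from $G_k$ to a central extension of $W^2\rtimes S_3$ by
$\F_2$. It takes $g_0$ to the central element
$e(x(g_1),y(g_2))+e(x(g_2),y(g_1))$. This is therefore the value of
$\gamma((g_0\phi)^3)+\gamma(\phi^3)$. The primes $\ell$ and $\ell'$
split in $k$, and summing over the places above them gives (iii).
\end{proof}

For $D\in\mathcal D$ the $2^\infty$-Selmer group of $E_D$ has
$2^j$-torsion $S^{(2^j)}(E_D/\Q)$, since there is no rational
$2$-torsion. By the properties of the Cassels-Tate pairing it is
$(\Z/2^a\Z)^2$ for some $a=a(D)\ge1$, or else $(\Q_2/\Z_2)^2$, in which
case we put $a(D)=\infty$. We have $a(D)\ge2$ if and only if
$\ct{\alpha}{\eta}_{E_D}=0$.

\begin{Proposition}
\label{exact}
There are infinitely many $D\in\mathcal D$ with $a(D)=2$.
\end{Proposition}

\begin{proof}
Let $T,T'$ be a basis for $W$. By Lemma~\ref{onto} there are
$g_1,g_2\in G_N$ at which $(\alpha,\eta)$ takes the values $(T,0)$ and
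$(0,T')$. Using these in Lemma~\ref{vary} with $k=\Q$ changes
$\ct{\alpha}{\eta}$. So by Lemma~\ref{nonempty} there exists
$D\in\mathcal D$ with $a(D)\ge2$. Applying Lemma~\ref{vary} with
$g_1=g_2=1$ gives $d_1>1$ such that also $Dd_1\in\mathcal D$ and
$a(Dd_1)\ge2$.

Put $k=\Q(\sqrt{d_1})$ and $\Gal(k/\Q)=\langle\tau\rangle$. Restriction
identifies $H^1(\Q,W)$ with the $\tau$-invariants in $H^1(k,W)$. Choose
$\xi\in S^{(4)}(E_D/\Q)$ and $\xi'\in S^{(4)}(E_{Dd_1}/\Q)$ with
$2\xi=2\xi'=\alpha$. Viewed in $S^{(4)}(E_D/k)$ they satisfy
${}^\tau\xi=\xi$ and ${}^\tau\xi'=-\xi'$. So
\begin{equation}
\label{xdef}
x=\xi-\xi'\in S^{(2)}(E_D/k),\qquad x+{}^\tau x=\alpha.
\end{equation}
In the same way we find $y\in S^{(2)}(E_D/k)$ with $y+{}^\tau y=\eta$.
The corestrictions of $x$ and $y$ are $\alpha$ and $\eta$. In particular
$\ct{x}{\eta}=0$ over $k$.

The classes $x,{}^\tau x,y,{}^\tau y$ are independent. Choose $g_1$ and
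$g_2$ at which they take the values $(T,T,0,0)$ and $(0,0,T',0)$. The
twists given by Lemma~\ref{vary} then change $\ct{x}{y}$, and do not
change $\ct{x}{\eta}$. Using either this choice or $g_1=g_2=1$, we obtain
infinitely many $d$ such that $Dd,Ddd_1\in\mathcal D$ and, on $E_{Dd}$
over $k$,
\[ \ct{x}{y}\ne0,\qquad\ct{x}{\eta}=0. \]
Corestricting to each of the two curves over $\Q$, we see that $a(Dd)$
and $a(Ddd_1)$ are at least $2$.

Suppose that both are at least $3$. We repeat the
construction~\eqref{xdef} for these two curves, with $\xi$ and $\xi'$
now divisible by $2$ in the $8$-Selmer groups. The resulting class $x'$
satisfies $\ct{x'}{y}=0$. The class $z=x-x'$ is fixed by $\tau$, so it
lies in $H^1(\Q,W)$. It satisfies the local conditions for $E_{Dd}$ over
$\Q$. Indeed $k$ is split at the places in $S_0$ and those dividing $D$,
the local cohomology vanishes at the primes dividing $dd_1$, and
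elsewhere $z$ is unramified. So $z\in U$, and
$\ct{z}{y}=\ct{z}{\eta}=0$, the last pairing being over $\Q$. This
contradicts $\ct{x}{y}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $E=E_D$ with $D$ as in Proposition~\ref{exact}. Then $E(\Q)$ is
finite and $S^{(4)}(E/\Q)=\Sha(E/\Q)[2^\infty]\cong(\Z/4\Z)^2$. Choose a
basis $\xi,\xi'$ with $2\xi=\alpha$ and $2\xi'=\eta$. The pairing is
perfect and alternating, so $\ct{\xi}{\eta}_E=2\ct{\xi}{\xi'}_E\ne0$.

The proper submodules of $E[4]$ are $0$ and $W$, so Lemma~\ref{reduce}
applies to $\xi$. If $\xi$ were visible in an abelian surface, it would
map to zero in $H^1(\Q,F)$ for some $F$ with $E[4]\cong F[4]$. Then
$\xi\in S^{(4)}(F/\Q)$, and Theorem~\ref{recip} would give
$\ct{\xi}{\eta}_E=\ct{\xi}{\eta}_F=0$.
\end{proof}

\section{Descent over quintic fields}
\label{sec:quintic}

We now turn to order $5$, and start our notation afresh. The curve
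$y^2+xy=x^3-45x+81$ has $c_4=2161$ and $\Delta=2^{10}\cdot3^5\cdot11$.
Its points $(2,-1)$ and $(6,3)$ have orders $2$ and $5$. Let $E$ be its
twist by $5$, and put $V=E[5]$. Then $E$ admits a rational $2$-isogeny.
Moreover there is a line $\Psi\subset V$ such that $G_\Q$ acts on $\Psi$
by $\omega^2$ and on $V/\Psi$ by $\omega^3$, where $\omega$ is the mod
$5$ cyclotomic character. The local structure of $V$ is as follows.
\begin{itemize}
\item $V$ is unramified outside $5$ and $11$. For $v=2,3$ we have
$H^1(\Q_v,V)=0$.
\item At $11$ the reduction is split multiplicative, and $\Psi$ is the
subgroup $\mu_5$ of the Tate curve. The Kummer image is the image of
$H^1(\Q_{11},\Psi)$. The field $\Q_{11}(V)=\Q_{11}(j(E)^{1/5})$ is cyclic
and totally ramified of degree $5$.
\item Over $\Q_5(\sqrt5)$ the reduction is good and ordinary, and $\Psi$
injects into the special fibre. So $V$ splits as a $G_{\Q_5}$-module. A
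class in $H^1(\Q_5,\Psi)$ that dies in $H^1(\Q_5,E)$ is unramified. It is
therefore zero, as inertia acts non-trivially on $\Psi$.
\end{itemize}

\begin{Lemma}
\label{overQ}
There is no non-zero class in $H^1(\Q,\Psi)$ that is trivial at $5$ and
unramified outside $11$. Moreover $S^{(5)}(E/\Q)=0$.
\end{Lemma}

\begin{proof}
Such a class would give a ray class character of $\Q(\sqrt5)$, of order
$5$ and modulus $11$, that is inverted by conjugation. There is none,
since the class number is one and the two reductions of $(1+\sqrt5)/2$
mod $11$ are $4$ and $8$, whose ratio is not a fifth power.

We use the Greenberg-Wiles formula \cite[Theorem 8.7.9]{NSW}. Neither
$\Psi$ nor its Cartier dual $V/\Psi$ has invariants. So for local
conditions $\mathcal L_v\subset H^1(\Q_v,\Psi)$, the dimension of the
Selmer group exceeds that of the dual Selmer group by
\begin{equation}
\label{GW}
\sum_v\big(\dim\mathcal L_v-\dim H^0(\Q_v,\Psi)\big).
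\end{equation}
For the conditions just considered, the only non-zero terms are $-1$ at
$\infty$ and $1$ at $11$. Hence no non-zero class in $H^1(\Q,V/\Psi)$ is
trivial at $11$ and unramified outside $5$. By the local descriptions
above, an element of $S^{(5)}(E/\Q)$ therefore comes from
$H^1(\Q,\Psi)$. It then vanishes by the first part.
\end{proof}

The group $G=\Gal(\Q(V)/\Q)$ has order $20$. Its subgroup $G_5$ of order
$5$ acts on $V$ by a Jordan block, so that
$H^1(G_5,V)\cong\Hom(G_5,V/\Psi)$. The quotient $G/G_5$ acts by
$\omega^3$ on both $G_5$ and $V/\Psi$. So $H^1(G,V)$ has order $5$. This
is one of the exceptional cases classified by Lawson and Wuthrich
\cite{LW}. We let $\eta\in H^1(\Q,V)$ be the inflation of a generator,
and $\chi\ne0$ its image in $H^1(\Q,V/\Psi)$. The class $\eta$ is trivial
at $5$, and lies in the Kummer image at every place other than $11$.

Let $r\equiv1\pmod5$ be a prime, $r\neq 11$, whose Frobenius in $G$ has
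order $5$ and such that $11$ is not a fifth power mod $r$. There are
infinitely many by Chebotarev's theorem, since $G_{\Q(\mu_5)}$ is not the
union of two proper subgroups.

\begin{Lemma}
\label{alpha5}
There is a class $\alpha\in H^1(\Q,\Psi)\subset H^1(\Q,V)$, trivial at
$5$ and unramified outside $\{11,r\}$, such that
$\inv_{11}(\alpha\cup\eta)\ne0$. There is also a cyclic quintic field $K$
of conductor $11r$ whose completion at $11$ is $\Q_{11}(V)$.
\end{Lemma}

\begin{proof}
Allowing ramification at $r$ raises~\eqref{GW} to $1$. So there is a
non-zero class $\alpha$ satisfying the local conditions. By
Lemma~\ref{overQ} it ramifies at $r$, whereas $\chi$ is unramified and
non-zero at $r$. Hence $\inv_r(\alpha\cup\eta)=\inv_r(\alpha\cup\chi)\ne0$.
By reciprocity the invariant at $11$ is non-zero.

Let $\kappa_{11}$ and $\kappa_r$ be characters of order $5$ and conductors
$11$ and $r$. Since $\kappa_r(11)\ne1$, the characters
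$\kappa_{11}\kappa_r^m$ for $0\le m\le4$ cut out the five ramified cyclic
quintic extensions of $\Q_{11}$. For $m=0$ we get $\Q_{11}(11^{1/5})$.
This is not $\Q_{11}(V)$, because $j(E)=2161^3/(2^{10}\cdot3^5\cdot11)$
and $2161^3\equiv4$ is not a fifth power mod $11$. So one of the other
characters defines $K$.
\end{proof}

By Abhyankar's lemma, $\alpha$ and $V$ are unramified over $K$ at all
primes not dividing $5$. Also $\eta$ becomes trivial at $11$. So
$\alpha,\eta\in S^{(5)}(E/K)$.

\begin{Proposition}
\label{sha5}
Over $K$ we have $\ct{\alpha}{\eta}_E\ne0$. The group $E(K)$ is finite,
and $\Sha(E/K)[5^\infty]\cong(\Z/5\Z)^2$ is generated by $\alpha$ and
$\eta$.
\end{Proposition}

\begin{proof}
Let $\pi:C\to E$ be the $5$-covering over $\Q$ defined by $\alpha$. It
factors through a $\Psi$-covering $C\to E/\Psi$, whose fibre above $0$ is
a rational divisor $Z$ of degree $5$. Choose $\A\in\Br C$ with the same
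image as $\eta$ in $H^1(\Q,\Pic\overline C)$. Choose $P_w\in C(K_w)$ for
each place $w$ of $K$, and let $Z_v$ be the divisor of degree $5$ on
$C/\Q_v$ obtained by summing the traces of the $P_w$ for $w\mid v$.
By~\eqref{manin}, and reciprocity for $\A(Z)$,
\[ \pm\ct{\alpha}{\eta}_E=\sum_v\inv_v\A(Z_v-Z). \]
By \cite{Li} the term at $v$ is, up to sign, the Tate pairing of
$[Z_v-Z]\in E(\Q_v)$ with the image of $\eta$ in $H^1(\Q_v,E)$. It
vanishes for $v\ne11$. At $11$ the class $\alpha$ lies in the Kummer
image, so we may take $P_w=P\in C(\Q_{11})$. Then $[5P-Z]=\pi(P)$ has
Kummer class $\alpha$. The term at $11$ is thus
$\pm\inv_{11}(\alpha\cup\eta)\ne0$.

Let $R\subset H^1(\Q,V)$ consist of the classes lying in the Kummer image
at all $v\ne11,r$. The groups $H^1(\Q_{11},V)$ and $H^1(\Q_r,V)$ have
dimension $2$, and $S^{(5)}(E/\Q)=0$. By global duality $R$ has dimension
$2$, and so has basis $\alpha,\eta$. Any $\Gal(K/\Q)$-invariant class in
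$S^{(5)}(E/K)$ descends to $H^1(\Q,V)$, since $V(K)=0$. It lies in $R$,
because $K$ is unramified outside $\{11,r\}$ and the Tamagawa numbers of
$E/\Q$ are prime to $5$ (see \cite[I.3.8]{Milne}). The orthogonal
complement of $R$ in $S^{(5)}(E/K)$ therefore has no non-zero invariants
under the $5$-group $\Gal(K/\Q)$, and so is zero. Thus $S^{(5)}(E/K)=R$
and the pairing on it is non-degenerate. The proposition follows.
\end{proof}

\section{The modular surface of level $5$}
\label{sec:surface}

We keep the field $K$ of Lemma~\ref{alpha5}, and put
$\xi=\alpha+\eta\in S^{(5)}(E/K)$. Let $\Gamma$ be the Galois group over
$K$ of the field cut out by $V$ and $\alpha$. It is an extension of
$\Gal(K(\mu_5)/K)\cong\Z/4\Z$ by $G_5\times\Psi$, with action given by
$\omega^3$ and $\omega^2$. Both $\xi$ and $\eta$ are inflated from
$\Gamma$, and
\begin{equation}
\label{nohom}
\Hom(\Gamma,\Z/5\Z)=0.
\end{equation}
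The inertia groups in $\Gamma$ at primes not dividing $5$ are trivial.
The decomposition groups at places dividing $5\infty$ have order prime
to $5$.

Fix one of the four non-degenerate alternating pairings
$V\times V\to\mu_5$. The elliptic curves $F$ equipped with an isomorphism
$V\cong F[5]$ taking this pairing to the Weil pairing are parametrised by
the non-cuspidal points on a twist $Y/K$ of $X(5)$. The universal
generalised elliptic curve over $Y$ is a smooth projective surface, on
which $V$ acts by translation. Let $X\to Y$ be its twist by $\xi$. The
fibre of $X$ above $F$ is the $5$-covering of $F$ defined by $\xi$.

The universal generalised elliptic curve of level $5$ is smooth and
projective over $\Z[1/5]$, and carries an action of
$(\Z/5\Z)^2\rtimes\GL_2(\Z/5\Z)$; see \cite{DR}. Our twisting cocycles are
unramified outside $5$. So $X$ has good reduction at all primes not
dividing $5$.

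\begin{Lemma}
\label{lift}
There are a Galois submodule $\Lambda\subset\Pic\overline X$, on which
$G_K$ acts through $\Gamma$, and a class of $5$-power order in
$H^1(\Gamma,\Lambda)$, whose restriction to each smooth fibre $C/K$ is
the image of $\eta$ in $H^1(K,\Pic\overline C)$.
\end{Lemma}

\begin{proof}
The $25$ torsion sections of $\overline X$ form a torsor under $V$ with
class $\xi$. The fibre above a cusp $c$ is a pentagon. Its components
form the quotient torsor $\Xi_c$ under $V/V_c$, for some line
$V_c\subset V$. The cusps are defined over $K(V)$. We let $\Lambda$ be
generated by the differences of these sections and by the components of
the singular fibres.

Let $I_c$ be the group of divisors of degree zero on the finite set
$\Xi_c$. Summation gives a surjection $I_c\to V/V_c$. We define
$\Lambda'$ by the exact sequence
\begin{equation}
\label{seq1}
0\to\Lambda'\to V\oplus\bigoplus_cI_c\to\bigoplus_cV/V_c\to0,
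\end{equation}
where the last map is the difference of the natural ones. Restricting to
the generic fibre, and taking intersection numbers with the components,
gives a map $\Lambda\to\Lambda'$. It is surjective. Indeed the
differences of sections map onto $V$, and the components map to the
divisors $[i-1]-2[i]+[i+1]$, which generate the kernel of
$I_c\to V/V_c$. An element of the kernel is vertical and orthogonal to
all components, so is a combination of whole fibres. Since
$\overline Y\cong\PP^1$ we obtain an exact sequence
\begin{equation}
\label{seq2}
0\to\Z\to\Lambda\to\Lambda'\to0.
\end{equation}

Let $\Gamma_c$ be the stabiliser of $c$. We claim that the image of
$\eta$ in $H^1(\Gamma_c,V/V_c)$ lifts to $H^1(\Gamma_c,I_c)$. If
$V_c\ne\Psi$ then the image of $\Gamma_c$ in $G$ has order prime to $5$,
so $\eta$ restricts to zero. If $V_c=\Psi$ then $\eta$ has the same image
as $\xi$. This is the class of $\Xi_c$, which lifts to the cocycle
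$\sigma\mapsto\sigma[i]-[i]$. This proves the claim.

By~\eqref{seq1} and Shapiro's lemma, $\eta$ lifts to
$H^1(\Gamma,\Lambda')$. We may take the lift to have $5$-power order. By
\eqref{nohom} the group $H^2(\Gamma,\Z)=\Hom(\Gamma,\Q/\Z)$ has order
prime to $5$. So by~\eqref{seq2} the class lifts further to a class of
$5$-power order in $H^1(\Gamma,\Lambda)$. Finally the restriction map
$\Lambda\to\Pic\overline C$ is the composite
$\Lambda\to V\subset\Pic^0\overline C$.
\end{proof}

\begin{Theorem}
\label{nopoints}
The surface $X$ has points everywhere locally, but $X(K)=\emptyset$.
\end{Theorem}

\begin{proof}
Since $H^3(K,\overline K^\times)=0$, the class in Lemma~\ref{lift} comes
from some $\A\in\ker(\Br X\to\Br\overline X)$. We show that $\A$ is
constant on $X(K_v)$ for every place $v$.

If $v\mid5\infty$ then the class vanishes on the decomposition group, and
so $\A$ comes from $\Br K_v$. Otherwise it vanishes on inertia, and $\A$
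is split by an unramified extension of $K_v$. Let $\mathcal X$ be a
smooth proper model over $\mathcal O_v$. The residue of $\A$ along the
special fibre is split by an extension of the constant field. It is
therefore the residue of an element of $\Br K_v$. After subtracting this
element, $\A$ extends to $\mathcal X$ by purity. It then vanishes on
$X(K_v)=\mathcal X(\mathcal O_v)$, since $\Br\mathcal O_v=0$. (This
argument is standard; see \cite{CTS}.)

It follows that $\sum_v\inv_v\A(P_v)$ is the same for all adelic points
$(P_v)$. The curve $E$ admits rational isogenies of degrees $1,2,4,8$,
and these degrees represent all of $(\Z/5\Z)^\times$. So one of them, say
$\phi:E\to E'$, takes our chosen pairing on $V$ to the Weil pairing on
$E'[5]$. The corresponding fibre of $X$ represents
$\phi(\xi)\in\Sha(E'/K)$, and so has an adelic point. By~\eqref{manin}
and Proposition~\ref{sha5}, at this point the sum is
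\[ \pm\ct{\phi(\xi)}{\phi(\eta)}_{E'}
=\pm(\deg\phi)\ct{\alpha}{\eta}_E\ne0. \]
At a $K$-rational point it would be zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
Different primes $r$ give different fields $K$, and
Proposition~\ref{sha5} describes $E(K)$ and $\Sha(E/K)[5^\infty]$. The
proper $G_K$-submodules of $V$ are $0$ and $\Psi$, and $\xi$ has non-zero
image $\chi$ in $H^1(K,V/\Psi)$. So Lemma~\ref{reduce} applies. If $\xi$
were visible in an abelian surface, then for one of the four pairings on
$V$ the surface $X$ would have a fibre with a $K$-rational point. This
contradicts Theorem~\ref{nopoints}.
\end{proof}

\begin{Remark}
The prime $r=31$ satisfies the conditions of Section~\ref{sec:quintic}.
The non-zero fifth powers mod $31$ are $\pm1,\pm5,\pm6$. Also
$\#E(\F_{31})$ is even and less than $50$, so Frobenius acts
non-trivially on $V$. One of the cyclic quintic fields of conductor $341$
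therefore gives an example of Theorem~\ref{thm5}.
\end{Remark}

\begin{Remark}
If we try the same construction for $n=3$, then the character $\omega^2$
is trivial and the analogue of~\eqref{nohom} fails. This is consistent
with Mazur's theorem \cite{Mazur}.
\end{Remark}

\end{document}
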